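\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
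\newcommand{\KM}{\Lambda_{\mathrm{KM}}}
\newcommand{\KMc}{\Lambda_{\mathrm{KM},0}}
\newcommand{\pKM}{\varphi_{\mathrm{KM}}}
\newcommand{\ual}{{\underline{\alpha},\underline{\alpha}'}}

\begin{document}

\title[Kudla--Millson Lifts and Isotropic Translations]{Fourier Expansions of Kudla--Millson Lifts via Translations along an Isotropic Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Li, Zhang and Zuffetti for the Fourier expansion of the Kudla--Millson lift of a Hilbert cusp form, and correct two normalizing factors in it. The proof stays in the Schr\"odinger model of the Weil representation. It rests on one commutation rule for translations along an isotropic line, and applies to every even lattice and every component of the Shimura variety. The injectivity criteria of the same authors follow in a few lines.
\end{abstract}

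\maketitle
\tableofcontents

\section{Introduction}

The theta function of Kudla and Millson \cite{KM86} \cite{KM90} is a modular form in one variable and a closed differential form on an orthogonal Shimura variety in the other. Used as an integral kernel, it turns cusp forms into differential forms. Whether this lift is injective matters for the study of special cycles and for converse theorems for Borcherds products.

Over $\Q$, injectivity has been obtained from Fourier expansions \cite{Bru02} \cite{Bru14} \cite{Zuf} \cite{MZ}, from the Rallis inner product formula \cite{BF10}, and from cycle integrals \cite{Met}; see \cite{Yao} for unitary groups. Li, Zhang and Zuffetti \cite{LZZ} recently determined the Fourier expansion over an arbitrary totally real field and derived injectivity criteria from it. Our purpose is to give a simpler proof of these results.

\subsection{The theta lifts}
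Let $F$ be a totally real field of degree $d$, with ring of integers $\Oc$, different $\df$, discriminant $D$ and adele ring $\A=F_\infty\times\A_f$. Let $(V,q)$ be an isotropic quadratic space over $F$ whose signature is $(n,2)$ at each real place. Put $G=\SL_2$, $H=\SO(V)$ and $k=1+n/2$.

An even $\Oc$-lattice $L\subset V$ determines a space $S_{k,L}$ of vector-valued Hilbert cusp forms of parallel weight $k$. Integration against the Kudla--Millson theta function gives an antilinear map
\[
\KM\colon S_{k,L}\longrightarrow \mathcal{A}^{2d}(X_K),\qquad X_K=H(F)\backslash \Hc\times H(\A_f)/K,
\]
see \eqref{eq:lift}. Here $\Hc$ is the symmetric space of $H$, and the compact open subgroup $K$ preserves $L$ and acts trivially on its discriminant group. We write $Y_K$ for the identity component of $X_K$.

\subsection{Fourier expansions of theta lifts}
Fix isotropic vectors $e,e'\in V$ with $(e,e')=1$, and let $V_0$ be their orthogonal complement. They realize $\Hc$ as a tube domain, with coordinate $Z=X+iY$. For a fractional ideal $\af$, consider the hyperbolic plane
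\[
U_\af=\af e'\oplus(\af\df)^{-1}e .
\]
Let $\Cl(F)\subset\A_f^\times$ be a set of representatives of the ideal classes, and let $c_\nu(f,\xi)$ be the Fourier coefficients \eqref{eq:coef} of $f$ at the cusp attached to $\xi\in\Cl(F)$. We state the expansion here in its simplest case. Theorem \ref{thm:main} treats arbitrary lattices, and Corollary \ref{cor:split} is the general statement of \cite[Theorem 3.3]{LZZ}.

\begin{theorem}\label{thm:intro}
Assume that $L=L_0\oplus U_\Oc$ is $\Z$-unimodular. For $f\in S_{k,L}$, the restriction of $\KM(f)$ to $Y_K$ is
\begin{align*}
\KM(f)(Z,1)=\KMc(f)(Y,1)
&+\frac{(2\pi)^d}{\sqrt D\,\zeta_F(2)}\sum_{\xi\in\Cl(F)}|\xi|^{\frac n2-2}
\sum_{\delta\in(\xi\widehat\Oc\cap F^\times)/\Oc^\times}|\Nm\delta|^{n-1}\\
&\quad\times\sum_{\substack{x\in V_0\cap\delta\xi^{-1}\widehat{L_0}\\ q(x)\gg0}}
\overline{c_{q(x/\delta)}(f,\xi)}\;\e((X,x))\,W(Y,x),
\end{align*}
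with the constant term \eqref{eq:const} and the $2d$-form $W(Y,x)$ of \eqref{eq:W}.
\end{theorem}

In \cite{LZZ} the factors $\sqrt D$ and $|\xi|^{n/2-2}$ are printed as $D$ and $|\xi|^{n/2}$. Both differences come from the Haar measure at the finite places, and disappear for $F=\Q$. We justify the corrections in Section \ref{sec:compare}.

The idea of the proof is to let $w\in\A^2$ act on Schwartz functions by
\[
(T_w\varphi)(v)=\psi\big(w_1(v,e)\big)\,\varphi(v-w_2e).
\]
Because $e$ is isotropic, these operators commute with each other, so the theta series of $T_w\varphi$ is periodic in $w$. The Weil representation satisfies $\omega(\gamma)T_w=T_{\gamma w}\,\omega(\gamma)$. Hence $G(F)$ permutes the non-constant Fourier coefficients in $w$ transitively, and it suffices to know one of them. That one can be read off from the definition of $T_w$.

The expansion yields the following result of \cite{LZZ}; the general version is Theorem \ref{thm:inj}.

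\begin{theorem}\label{thm:introinj}
Suppose that $L$ has an orthogonal summand isometric to $U_\Oc\oplus U_\Oc$. Then no non-zero $f\in S_{k,L}$ has a lift that vanishes on $Y_K$.
\end{theorem}

\subsection{Comparison with earlier proofs}
Earlier computations by unfolding begin with an explicit rewriting of the theta kernel. The papers \cite{Zuf} \cite{MZ} use Borcherds' reduction to a smaller lattice \cite[Section 5]{Bor98}, which involves a decomposition of polynomials varying with $Z$. The proof in \cite{LZZ} is the shortest that we know of and the closest to ours. It follows Kudla \cite{Kud14} in passing to a mixed model. We simplify it at three points.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The second polarization, and the formulas for $G$, the Levi factor and the unipotent radical in the mixed model, are not needed. They are replaced by the commutation rule above, which is checked in two lines.
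\item The Kudla--Millson form is evaluated only on $e^\perp$ and at $X=0$, where it is a derivative of a Gaussian in the direction of $e$. This replaces the computation of its full partial Fourier transform \cite[Lemma 3.2 and Appendix A.1]{LZZ}.
\item We sum over fractional ideals instead of ideal classes. The unfolded integral then factors as it stands, with no splitting of $L$. When $L$ does split, the coefficients are ordinary divisor sums, which removes the combinatorial lemma and the induction \cite[Lemma 3.6 and Theorem 3.8]{LZZ} from the proof of injectivity.
\end{enumerate}

The tools themselves are classical. The $T_w$ belong to the Heisenberg group, and the commutation rule is an instance of the property that defines the Weil representation \cite{Wei64}. The expansion of a function on $\SL_2\ltimes\R^2$ in the torus variable, with terms grouped by orbits, appears in \cite[Section 4]{Str15} and \cite[Section 4]{ALMR}. It is also the first step in the Whittaker expansion of Piatetski-Shapiro and Shalika \cite{Sha74}. Unfolding a theta lift over the non-zero vectors of a plane goes back at least to \cite{Niw75} \cite{PS83}. Our coefficients in $w$, if one computed them all, would be the terms of the theta series in the mixed model. The saving is that their symmetry is evident without computing them.

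The harmonicity of the lifts, proved in \cite[Section 4]{LZZ} by an independent argument, is not discussed here.

\section{Preliminaries}

This section fixes notation and recalls the standard facts behind the definition of the lift. Let $\psi=\psi_\infty\psi_f$ be the standard character of $F\backslash\A$, with $\psi_\infty(s)=\e(s)=e^{2\pi i\Tr s}$. The conductor of $\psi_f$ is $\widehat\df^{-1}$, where a hat denotes the tensor product with $\widehat\Oc$. Additive Haar measures are self-dual, so that $\vol(F\backslash\A)=1$ and $\vol(\widehat\Oc)=D^{-1/2}$. We write $|a|$ for the norm of an idele, and identify $\Ic=\A_f^\times/\widehat\Oc^\times$ with the group of fractional ideals. On $F_\infty^+=\R_{>0}^d$ we use $\Nm t=\prod_r t_r$ and $d^\times t=\prod_r dt_r/t_r$.

\subsection{Parabolic subgroups and tube domains}
We have $q(v)=(v,v)/2$ and $V=Fe\oplus V_0\oplus Fe'$. For $b\in V_0$, a scalar $\zeta\ne0$ and $h_0\in\SO(V_0)$, define elements of $H$ by
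\begin{align*}
n_P(b)&\colon\quad e\mapsto e,\quad x\mapsto x-(b,x)e,\quad e'\mapsto e'+b-q(b)e,\\
m_P(\zeta,h_0)&\colon\quad e\mapsto\zeta e,\quad x\mapsto h_0x,\quad e'\mapsto\zeta^{-1}e',
\end{align*}
where $x\in V_0$. The same formulas define adelic elements. At each real place put
\[
e_1=(e+e')/\sqrt2,\qquad e_{n+2}=(e-e')/\sqrt2,
\]
and choose an orthogonal basis $e_2,\dots,e_{n+1}$ of $V_0\otimes\R$ with $(e_j,e_j)=1$ for $j\le n$ and $(e_{n+1},e_{n+1})=-1$. Let $y_1,\dots,y_{n+2}$ be the corresponding coordinates.

The tube domain $\Hc$ consists of the $Z=X+iY$ with $X,Y\in V_0(F_\infty)$ and $q(Y)$ totally negative. At each place, $Z$ represents the oriented plane spanned by the real and imaginary parts of $Z+e'-q(Z)e$. Thus $n_P(b)Z=Z+b$ and $m_P(\zeta,h_0)Z=\zeta h_0Z$. The base point $Z_0=i\sqrt2e_{n+1}$ is mapped to $Z$ by
\[
h_Z=n_P(X)\,m_P(\varrho,h_Y),\qquad \varrho=\big(|q(Y_r)|^{1/2}\big)_r\in F_\infty^+,
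\]
where $h_Y\in\SO(V_0)(F_\infty)$ sends $\sqrt2\varrho e_{n+1}$ to $Y$.\footnote{If $n=1$, such an $h_Y$ exists only on one component of $\Hc$. In that case $V_0$ is negative definite, the sum in Theorem \ref{thm:main} is empty, and $h_Y$ is not used.}

\subsection{Weil representation}
Put
\[
n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right),\qquad
m(a)=\left(\begin{smallmatrix}a&0\\0&a^{-1}\end{smallmatrix}\right),\qquad
S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in G(F),
\]
and let $N=\{n(b)\}$, $\widehat\Gamma=\SL_2(\widehat\Oc)$ and $K_\infty=\SO_2(\R)^d$. A prime denotes a preimage in the metaplectic cover $G'_\A$ of $G(\A)$. We regard $G(F)$, $N(\A)$ and $m(F_\infty^+)$ as subgroups of $G'_\A$ through their canonical splittings. The group $G'_\A\times H(\A)$ acts on $\Sc(V(\A))$ by
\begin{equation}\label{eq:weil}
\begin{aligned}
\omega(n(b))\varphi(v)&=\psi(bq(v))\varphi(v),&\quad
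\omega(m(a)')\varphi(v)&=\chi(m(a)')\,|a|^k\varphi(av),\\
\omega(S)\varphi(v)&=\int_{V(\A)}\varphi(y)\psi((v,y))\,dy,&\quad
\omega(h)\varphi(v)&=\varphi(h^{-1}v),
\end{aligned}
\end{equation}
where $\chi$ is a unitary character, trivial on $m(F^\times)$ and on $m(F_\infty^+)$. The functional
\[
\theta(\varphi)=\sum_{v\in V}\varphi(v)
\]
is invariant under $G(F)\times H(F)$. For these facts see \cite{Wei64} and \cite[Section 1]{Kud97}.

\subsection{Haar measures}
As in \cite{LZZ}, we give $G(\A)$ the Tamagawa measure, for which $[G]=G(F)\backslash G(\A)$ has volume $1$. It is determined by $\vol(\widehat\Gamma)=D^{-3/2}\zeta_F(2)^{-1}$ and by the measure $t^{-3}\,db\,dt\,d\vartheta$ at each real place, in the coordinates $n(b)m(t)u_\vartheta$ with $u_\vartheta$ the rotation by $\vartheta\in\R/2\pi\Z$. For an integrable function $\Psi$ on $N(F)\backslash G(\A)/\widehat\Gamma K_\infty$, the Iwasawa decomposition gives
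\begin{equation}\label{eq:iwasawa}
\int_{N(F)\backslash G(\A)}\Psi(g)\,dg
=\kappa\sum_{a\in\Ic}\int_{F_\infty^+}\int_{F\backslash\A}\Psi(n(b)m(at))\,|at|^{-2}\,db\,d^\times t .
\end{equation}
Each real place contributes $2\pi$ to $\kappa$. The finite places contribute $\vol(\widehat\Gamma)/\vol(\widehat\Oc)$, as one sees by integrating the characteristic function of $\widehat\Gamma$ over $G(\A_f)$. Hence
\[
\kappa=\frac{(2\pi)^d}{D\,\zeta_F(2)}.
\]

\subsection{The Kudla--Millson Schwartz function}
At one real place, let $\varphi_0=\exp(-\pi\sum_jy_j^2)$. For $1\le\alpha,\alpha'\le n$, let $Q_{(\alpha,\alpha')}$ be $2y_\alpha y_{\alpha'}$ if $\alpha\ne\alpha'$, and $2y_\alpha^2-\frac1{2\pi}$ if $\alpha=\alpha'$. Let $\omega_{\alpha,1},\omega_{\alpha,2}$ be the matrix coordinates on the tangent space $M_{n,2}(\R)$ at the base point. Underlined indices are $d$-tuples and indicate products over the real places; in particular $\omega_\ual=\bigwedge_r\omega_{\alpha_r,1}\wedge\omega_{\alpha'_r,2}$. Then
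\[
\pKM(v,Z)=\sum_{\ual}\big(Q_{(\ual)}\varphi_0\big)(h_\infty^{-1}v)\;(h_\infty^{-1})^*\omega_\ual
\]
for any $h_\infty\in H(F_\infty)$ with $h_\infty Z_0=Z$. By \cite{KM86}, the group $K'_\infty$ acts on $\pKM$ through the character $\chi_{2k}$ of parallel weight $k$.

We identify all cotangent spaces of $\Hc$ by means of the linear coordinates $X,Y$. With this convention,
\begin{equation}\label{eq:transl}
\pKM(\,\cdot\,,X+iY)=\omega(n_P(X))\,\pKM(\,\cdot\,,iY).
\end{equation}

\subsection{Adelic Hilbert modular forms}
Let $L\subset V$ be an even $\Oc$-lattice, which means $q(L)\subset\df^{-1}$, and let $L^\vee=\{v:(v,L)\subset\df^{-1}\}$. The characteristic functions $\varphi_\mu$ of $\mu+\widehat L$, for $\mu\in L^\vee/L$, span a $\widehat\Gamma'$-stable space $\Sc_L$. Let $S_{k,L}$ be the space of Hilbert cusp forms $f=(f_\mu)_\mu$ of parallel weight $k$ for the Weil representation of $L$, see \cite[Sections 3.2 and 4]{Bru12}. The adelization $f^\#$ is characterized by $f^\#(n(b)m(t))=\Nm(t)^kf(b+it^2)$ for $b\in F_\infty$, $t\in F_\infty^+$, together with
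\begin{equation}\label{eq:fsharp}
f^\#(\gamma g'u_fu_\infty)=\chi_{2k}(u_\infty)\,\overline\omega(u_f)^{-1}f^\#(g'),
\qquad\gamma\in G(F),\ u_f\in\widehat\Gamma',\ u_\infty\in K'_\infty .
\end{equation}
It decreases rapidly on Siegel sets. For $a\in\A_f^\times$, $t\in F_\infty^+$ and $b\in\A$, its Fourier expansion has the form
\begin{equation}\label{eq:coef}
\overline{\chi(m(at)')}\,f^\#_\mu\big(n(b)m(at)'\big)
=\Nm(t)^k\sum_{\nu\in F,\ \nu\gg0}c_\nu(f_\mu,a)\,e^{-2\pi\Tr(\nu t^2)}\psi(\nu b).
\end{equation}
The $c_\nu(f_\mu,1)$ are the usual coefficients of $f_\mu$ at infinity, and vanish unless $\nu\in q(\mu)+\df^{-1}$. For $v\in V(\A_f)$ we put $f_v=f_\mu$ if $v\in\mu+\widehat L$, and $f_v=0$ if $v\notin\widehat{L^\vee}$.

Since $\pKM$ is even at each place, \eqref{eq:weil} shows that $\chi=\chi_{2k}$ on the preimage of $m(\{\pm1\}^d)$. So the left side of \eqref{eq:coef} depends neither on the chosen preimage nor on the signs of the $t_r$. Left invariance under $m(\delta)$ therefore gives
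\begin{equation}\label{eq:scale}
c_\nu(f_\mu,a/\delta)=|\Nm\delta|^k\,c_{\nu/\delta^2}(f_\mu,a),\qquad\delta\in F^\times.
\end{equation}
We need this only to translate our formula into the notation of \cite{LZZ}.

\section{The Kudla--Millson lifts and their Fourier coefficients}

Let $L\subset V$ be any even $\Oc$-lattice. Fix $f\in S_{k,L}$, $Z\in\Hc$ and $h\in H(\A_f)$. We absorb the cusp form into the Schwartz function by setting
\[
\phi_g=\sum_{\mu\in L^\vee/L}\overline{f^\#_\mu(g')}\;\omega(g',h)\big(\pKM(\,\cdot\,,Z)\otimes\varphi_\mu\big),\qquad g\in G(\A).
\]
By \eqref{eq:fsharp}, this depends only on $g\widehat\Gamma K_\infty$, and $\phi_{\gamma g}=\omega(\gamma)\phi_g$ for $\gamma\in G(F)$. The pairing of $f^\#$ with the Kudla--Millson theta function is $\theta(\phi_g)$, so the \emph{Kudla--Millson lift} of $f$ is
\begin{equation}\label{eq:lift}
\KM(f)(Z,h)=\int_{[G]}\theta(\phi_g)\,dg .
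\end{equation}

\subsection{Translations along the isotropic line}
For a column vector $w=(w_1,w_2)^t\in\A^2$ and $\varphi\in\Sc(V(\A))$, let
\[
(T_w\varphi)(v)=\psi\big(w_1(v,e)\big)\,\varphi(v-w_2e).
\]
As $(e,e)=0$, we have $T_{w+w'}=T_wT_{w'}$. Clearly $\theta\circ T_w=\theta$ for $w\in F^2$. Thus $\theta(T_w\varphi)$ is a smooth function of $w\in(F\backslash\A)^2$, and its Fourier series at $w=0$ reads
\begin{equation}\label{eq:fourier}
\theta(\varphi)=\sum_{\eta\in F^2}\theta_\eta(\varphi),\qquad
\theta_\eta(\varphi)=\int_{(F\backslash\A)^2}\theta(T_w\varphi)\,\psi(\eta w)\,dw,
\end{equation}
where $\eta$ is a row vector.

\begin{lemma}\label{lem:key}
For $\gamma\in G(F)$ and $\beta\in F$,
\[
\theta_{\eta\gamma}(\varphi)=\theta_\eta(\omega(\gamma)\varphi),\qquad
\theta_{(0,\beta)}(\varphi)=\sum_{x\in V_0}\int_\A\varphi(x-se)\,\psi(\beta s)\,ds .
\]
\end{lemma}

\begin{proof}
Using $q(v)=q(v-w_2e)+w_2(v,e)$ in the first line, and the substitution $y\mapsto y+w_2e$ in the second, we get from \eqref{eq:weil}
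\begin{align*}
\big(\omega(n(b))T_w\varphi\big)(v)&=\psi\big((w_1+bw_2)(v,e)\big)\,\big(\omega(n(b))\varphi\big)(v-w_2e),\\
\big(\omega(S)T_w\varphi\big)(v)&=\psi\big(w_2(v,e)\big)\,\big(\omega(S)\varphi\big)(v+w_1e).
\end{align*}
So $\omega(\gamma)T_w=T_{\gamma w}\,\omega(\gamma)$ for generators of $G(F)$, hence for all $\gamma\in G(F)$. It follows that $\theta(T_w\varphi)=\theta(T_{\gamma w}\,\omega(\gamma)\varphi)$, which gives the first formula.

For the second, the integral over $w_1$ restricts the theta series to $e^\perp=V_0\oplus Fe$. The sum over $Fe$ and the integral over $w_2\in F\backslash\A$ then combine to an integral over $\A$.
\end{proof}

Put $I_x(\varphi)=\int_\A\varphi(x-se)\psi(s)\,ds$ for $x\in V_0$, and
\begin{equation}\label{eq:const}
\KMc(f)(Y,h)=\int_{[G]}\sum_{x\in V_0}\int_\A\phi_g(x-se)\,ds\,dg .
\end{equation}
The element $n_P(X)^{-1}$ acts on the line $x-se$ by $s\mapsto s-(X,x)$. By \eqref{eq:transl}, the expression \eqref{eq:const} is therefore independent of $X$, and
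\begin{equation}\label{eq:Xdep}
I_x(\phi_g)=\e((X,x))\cdot I_x(\phi_g)\big|_{X=0}.
\end{equation}

\begin{proposition}\label{prop:unfold}
With absolute convergence of the sum and the integrals over $g$,
\[
\KM(f)(Z,h)=\KMc(f)(Y,h)+\sum_{x\in V_0}\int_{N(F)\backslash G(\A)}I_x(\phi_g)\,dg .
\]
\end{proposition}

\begin{proof}
Every $\eta\ne0$ equals $(0,1)\gamma$ for a unique $\gamma\in N(F)\backslash G(F)$. By \eqref{eq:fourier} and Lemma \ref{lem:key},
\begin{equation}\label{eq:poincare}
\theta(\phi_g)=\theta_{(0,0)}(\phi_g)+\sum_{\gamma\in N(F)\backslash G(F)}\ \sum_{x\in V_0}I_x(\phi_{\gamma g}).
\end{equation}
Integration over $[G]$ gives the claim, once we know that the sum of the absolute values of the terms on the right is bounded in $g$.

By strong approximation, we may take $g$ in a finite union of Siegel sets for $\SL_2(\Oc)$ in $G(F_\infty)$. Then the finite component of $\phi_g$ lies in the finite-dimensional space $\omega(h)\Sc_L$. This space is fixed pointwise by $T_w$ and $n_P(b)$ for $(w,b)$ in a compact open subgroup of $\A_f^2\times V_0(\A_f)$. Since $T_w$ commutes with $n_P(b)$, the function $(w,X)\mapsto\theta(T_w\phi_g)$ descends to a compact real torus that does not depend on $g$. By \eqref{eq:Xdep}, the terms of \eqref{eq:poincare} are the terms of its Fourier series at $(0,X)$.

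Each derivative of this function is bounded by $\|f^\#(g')\|$ times a Schwartz seminorm of $\omega(g')\pKM(\,\cdot\,,iY)$. The seminorm grows at most polynomially in $g$, by \eqref{eq:weil} and the Iwasawa decomposition, while $f^\#$ decreases rapidly. So each derivative is bounded uniformly in $g$, and hence so is the sum of the absolute values of the Fourier coefficients.
\end{proof}

\subsection{The Fourier expansion}
At one real place, let $j\in\{0,1,2\}$ be the number of entries of $(\alpha,\alpha')$ equal to $1$. Put $P_{(\alpha,\alpha')}(z)=z^j$. Let $\widetilde Q_{(\alpha,\alpha')}$ be the polynomial on $V_0\otimes\R$ equal to $Q_{(\alpha,\alpha')}$, $\sqrt2\,y_{\max(\alpha,\alpha')}$ or $1$, according as $j=0$, $1$ or $2$. For $x\in V_0$ with $q(x)\gg0$, define as in \cite{LZZ}
\begin{equation}\label{eq:W}
\begin{aligned}
W(Y,x)&=\sum_\ual W_{(\ual)}(Y,x)\,(h_Z^{-1})^*\omega_\ual,\\
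W_{(\ual)}(Y,x)&=\Nm(\varrho)\int_{F_\infty^+}\widetilde Q_{(\ual)}(th_Y^{-1}x)\,P_{(\ual)}(-i\varrho/t)\\
&\hspace{6em}\times\Nm(t)^{n-1}e^{-\pi\Tr(4q(x_{Y^\perp})t^2+\varrho^2/t^2)}\,d^\times t .
\end{aligned}
\end{equation}
Here $x=x_Y+x_{Y^\perp}$ is the orthogonal decomposition along $Y$ at each place. The integral converges because $q(x_{Y^\perp})\ge q(x)\gg0$.

\begin{theorem}\label{thm:main}
For every even $\Oc$-lattice $L\subset V$, every $f\in S_{k,L}$ and every $h\in H(\A_f)$,
\[
\KM(f)(Z,h)=\KMc(f)(Y,h)+\sum_{\substack{x\in V_0\\ q(x)\gg0}}C(x,h;f)\,\e((X,x))\,W(Y,x),
\]
where $C(x,h;f)$ is the finite sum
\begin{equation}\label{eq:C}
C(x,h;f)=\kappa\sum_{a\in\Ic}|a|^{k-2}\int_{\A_f}\overline{c_{q(x)}\big(f_{ah^{-1}(x-se)},a\big)}\,\psi_f(s)\,ds .
\end{equation}
\end{theorem}

\begin{proof}
We first check that \eqref{eq:C} is finite. The integrand vanishes unless $a(x-se)\in h\widehat{L^\vee}$. As $x\neq0$, this confines the ideal $a$ to the subideals of a fixed fractional ideal. If $h\widehat L\cap\A_fe=\widehat\cf\,e$, the first factor of the integrand is periodic under $a^{-1}\widehat\cf$, so the integral vanishes unless the ideal $a$ contains $\cf\df$. Only finitely many ideals satisfy both conditions.

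We now apply \eqref{eq:iwasawa} to the term of index $x$ in Proposition \ref{prop:unfold}. By \eqref{eq:Xdep} we may take $X=0$. Every $v=x-se$ has $q(v)=q(x)$. Hence, by \eqref{eq:weil} and \eqref{eq:coef}, the integral of $\phi_{n(b)m(at)}(v)$ over $b\in F\backslash\A$ vanishes unless $q(x)\gg0$, in which case it equals
\[
|a|^k\,\overline{c_{q(x)}(f_{ah^{-1}v_f},a)}\ \cdot\ \Nm(t)^{2k}e^{-2\pi\Tr(q(x)t^2)}\,\pKM(tv_\infty,iY).
\]
The first factor involves only the finite places and the second only the real ones. Since $2k-2=n$, the term of index $x$ is $C(x,h;f)$ times
\begin{equation}\label{eq:arch}
\int_{F_\infty^+}\Nm(t)^ne^{-2\pi\Tr(q(x)t^2)}\int_{F_\infty}\pKM\big(t(x-se),iY\big)\,\e(s)\,ds\,d^\times t .
\end{equation}

It remains to see that \eqref{eq:arch} is $W(Y,x)$, and we may do so one place at a time. For $x_0\in V_0\otimes\R$, the vector $x_0+\sigma e$ has $y_1=y_{n+2}=\sigma/\sqrt2$. The polynomial $Q_{(\alpha,\alpha')}$ takes on it the value $\widetilde Q_{(\alpha,\alpha')}(x_0)$ times $1$, $\sigma$ or $\sigma^2-\frac1{2\pi}$, for $j=0,1,2$. In other words,
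\[
\big(Q_{(\alpha,\alpha')}\varphi_0\big)(x_0+\sigma e)
=\big(\widetilde Q_{(\alpha,\alpha')}\varphi_0\big)(x_0)\,\Big(-\frac1{2\pi}\frac{d}{d\sigma}\Big)^je^{-\pi\sigma^2}.
\]
Now $h_{iY}^{-1}t(x-se)=x_0+\sigma e$ with $x_0=th_Y^{-1}x$ and $s=-\varrho\sigma/t$. Integrating by parts $j$ times, we find that the $(\alpha,\alpha')$-component of the inner integral in \eqref{eq:arch} is
\[
\big(\widetilde Q_{(\alpha,\alpha')}\varphi_0\big)(th_Y^{-1}x)\cdot\frac\varrho t\Big(-\frac{i\varrho}t\Big)^je^{-\pi\varrho^2/t^2}.
\]
Finally, $\varphi_0(th_Y^{-1}x)=e^{-2\pi t^2(q(x_{Y^\perp})-q(x_Y))}$, whose product with $e^{-2\pi q(x)t^2}$ is $e^{-4\pi q(x_{Y^\perp})t^2}$. This gives \eqref{eq:W}.
\end{proof}

\begin{corollary}\label{cor:split}
Let $L=L_0\oplus U_\af$ with $L_0\subset V_0$, and put $\kappa_\af=(2\pi)^d\Nm(\af)/(\sqrt D\,\zeta_F(2))$. For $\zeta\in\A_f^\times$ and $h_0\in\SO(V_0)(\A_f)$,
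\begin{equation}\label{eq:ideals}
C(x,m_P(\zeta,h_0);f)=\kappa_\af|\zeta|\sum_{\substack{a\in\Ic\\ \zeta\in a\widehat\af}}|a|^{\frac n2-2}\;\overline{c_{q(x)}\big(f_{ah_0^{-1}x},a\big)} .
\end{equation}
In particular,
\begin{equation}\label{eq:classes}
C(x,m_P(\zeta,1);f)=\kappa_\af|\zeta|\sum_{(\delta,\xi)}|\xi|^{\frac n2-2}\,|\Nm\delta|^{n-1}\,\overline{c_{q(x/\delta)}(f_{\xi x/\delta},\xi)},
\end{equation}
summed over the $(\delta,\xi)\in F^\times/\Oc^\times\times\Cl(F)$ with $\xi x/\delta\in\widehat{L_0^\vee}$ and $\delta\in\xi\zeta^{-1}\widehat\af$.
\end{corollary}

\begin{proof}
Here $ah^{-1}(x-se)=ah_0^{-1}x-a\zeta^{-1}se$. The component of $f$ at this vector is $f_{ah_0^{-1}x}$ if $s$ lies in $\zeta a^{-1}(\widehat{\af\df})^{-1}$, and zero otherwise. The integral of $\psi_f$ over this group is $|\zeta/a|\Nm(\af)\sqrt D$ if $\zeta\in a\widehat\af$, and zero otherwise. This proves \eqref{eq:ideals}. For \eqref{eq:classes}, write $a=\xi/\delta$ and use $|a|=|\xi|\,|\Nm\delta|$ and \eqref{eq:scale}.
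\end{proof}

Theorem \ref{thm:intro} is the case $L^\vee=L$, $\af=\Oc$, $\zeta=1$. The absolute convergence in Proposition \ref{prop:unfold} allows the sums over $x$ and $a$ to be interchanged.

\subsection{Injectivity}
We now recover \cite[Theorems 3.8 and 3.9]{LZZ}, and with them Theorem \ref{thm:introinj}. From \cite{LZZ} we keep the ideas of varying $\zeta$, of testing on the component $\underline\alpha=\underline\alpha'=(1,\dots,1)$, and of taking $x$ as in \eqref{eq:vector}.

\begin{theorem}\label{thm:inj}
Let $L=L_0\oplus U_\af$. Each of the following conditions implies that $\KM$ is injective.
\begin{enumerate}[label=(\roman*)]
\item For every $\mu\in L_0^\vee/L_0$, the coset $\mu+L_0$ represents all totally positive elements of $q(\mu)+\df^{-1}$.
\item $L_0$ has an orthogonal summand isometric to $U_\bfr$ for some fractional ideal $\bfr$.
\end{enumerate}
If \textup{(ii)} holds with $\af=\bfr=\Oc$, then $f\mapsto\KM(f)|_{Y_K}$ is injective.
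\end{theorem}

\begin{proof}
For $\underline\alpha=\underline\alpha'=(1,\dots,1)$ the integrand in \eqref{eq:W} has the constant sign $(-1)^d$. So $W(Y,x)\ne0$, and $\KM(f)=0$ forces all $C(x,h;f)$ to vanish.

Fix $x$ with $q(x)\gg0$ and $h_0$, and let $B(a)$ be the summand in \eqref{eq:ideals}, viewed as a function on all of $\Ic$. Varying $\zeta$, we get $\sum_{a\supset\cf}B(a)=0$ for every fractional ideal $\cf$. The ideals in the support of $B$ lie in a fixed fractional ideal. If the support were non-empty, it would have a maximal element $\cf$, and the sum would be $B(\cf)\neq0$. Hence $B=0$, and in particular
\begin{equation}\label{eq:vanish}
c_{q(x)}(f_{h_0^{-1}x},1)=0 .
\end{equation}
Since $L^\vee/L=L_0^\vee/L_0$, under (i) the choice $h_0=1$ gives $f=0$.

Under (ii), write $L_0=M\oplus\bfr\lambda\oplus(\bfr\df)^{-1}\lambda'$, with $\lambda,\lambda'$ isotropic, orthogonal to $M$, and $(\lambda,\lambda')=1$. Then $L^\vee/L=M^\vee/M$. For $\mu\in M^\vee$ and totally positive $\nu\in q(\mu)+\df^{-1}$, the vector
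\begin{equation}\label{eq:vector}
x=\mu+\lambda+(\nu-q(\mu))\lambda'
\end{equation}
has $q(x)=\nu$. Let $h_0^{-1}$ fix $M$, multiply $\lambda$ by a generator of $\widehat\bfr$, and multiply $\lambda'$ by its inverse. Then $h_0^{-1}x\in\mu+\widehat{L_0}$, so \eqref{eq:vanish} gives $c_\nu(f_\mu,1)=0$. Again $f=0$.

Finally, let $\af=\bfr=\Oc$ and $h=1$, and take $x$ as in \eqref{eq:vector}. A non-zero term of \eqref{eq:ideals} has $a^{-1}\in\widehat\Oc$, and also $a\in\widehat\Oc$ by the $\lambda$-coordinate of $ax$. Thus $C(x,1;f)=\kappa_\Oc\,\overline{c_\nu(f_\mu,1)}$, and the restriction of the lift to $Y_K$ determines $f$.
\end{proof}

\subsection{Comparison with the formula of Li, Zhang and Zuffetti}\label{sec:compare}
This subsection is not used in the proofs. It matches Theorem \ref{thm:main} and \eqref{eq:classes} with \cite[Theorem 3.3]{LZZ}.

The plane $U_\af$ is positioned relative to $e,e'$ as in the computation of \cite[Section 3.1]{LZZ}. The sign in our $n_P(b)$ is the one that gives the action $Z\mapsto Z+b$ used there. The constant term is the same, although \cite{LZZ} first integrates along $e$ and then applies the Weil representation of $V_0$. The order does not matter, because integration along $e$ is invariant under the Weil representation of the hyperbolic plane: at each place, $q$ vanishes on this line, and the line is its own orthogonal complement in the plane.

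We have absorbed the whole character $\chi$ into \eqref{eq:coef}. Our $c_\nu(f_\mu,\xi)$ is therefore the quantity written $\chi_{V_0}(\xi)c_\nu(f_\mu,\xi)$ in \cite{LZZ}, where $\chi_{V_0}$ is the quadratic character of $V_0$. For odd $n$, one reads $m(\xi)$ there as the preimage on which $\chi$ equals $\chi_{V_0}(\xi)$ times the Weil index $\gamma(\xi,\psi)$.

After this translation, two differences remain.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The exponent of $|\xi|$ is $n/2-2$ rather than $n/2$, because the modulus $|at|^{-2}$ in \eqref{eq:iwasawa} is present at the finite places too. No other exponent is independent of the representatives in $\Cl(F)$. Indeed, by \eqref{eq:scale}, with the exponent $n/2$ the replacement of $\xi$ by $\beta\xi$, for $\beta\in F^\times$, would multiply the contribution of that class by $\Nm(\beta)^{-2}$.
\item The denominator contains $\sqrt D$ rather than $D$, because the finite part of $\kappa$ is $\vol(\widehat\Gamma)/\vol(\widehat\Oc)$ and not $\vol(\widehat\Gamma)$. As a check, let $\Phi$ be the product of the characteristic function of $\widehat\Oc^2$ and the standard Gaussian on $F_\infty^2$, and apply \eqref{eq:iwasawa} to $\Psi(g)=\Phi((0,1)g)$. The result is $\kappa\,\zeta_F(2)(2\pi)^{-d}=D^{-1}=\int_{\A^2}\Phi$, as Siegel's mean value formula requires when $\vol[G]=1$.
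\end{enumerate}
Neither correction affects the injectivity statements of \cite{LZZ}.

\end{document}
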